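\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Alt}{{\mathfrak A}}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{Nilpotent splittings of K\"ahler homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a \emph{fibration} I mean a surjective holomorphic map $f:X\to Y$, with
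connected fibres, between connected compact K\"ahler manifolds. It gives an
exact sequence
$$1\to K\to H\stackrel{h}{\to} G\to 1,\qquad H=\pi_1(X),\quad G=\pi_1(Y).$$
Arapura \cite{arapura} proved that this sequence splits once $K$ is abelianized
and tensored with $\Q$. The purpose of this paper is to replace the
abelianization by the whole lower central series
$K=\gamma_1K\supseteq\gamma_2K\supseteq\cdots$.

The main result (theorem \ref{thm:main}) concerns the case where $Y$ is a curve
of genus at least $2$. If $f$ has no multiple fibres, then
$$\varprojlim_c H/\gamma_cK\to G$$
splits over a subgroup of finite index. Thus a single \'etale cover of $Y$
splits all the nilpotent quotients of $K$ at once, and it does so integrally.
When there are multiple fibres this is false, but the corresponding statement
for the Malcev completion of $K$ remains true.

One might hope that the Malcev completed sequence splits for every fibration.
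It does not, and over an arbitrary base the picture is as follows. In class
one, the obstruction is killed by the divisibility of the class of a fibre, and
over a curve of positive genus this is its exact order (theorem
\ref{thm:order}). In class two, there is an obstruction which need not vanish,
even rationally (theorem \ref{thm:fail}). There is no further obstruction: a
rational splitting in class two implies a splitting of the entire Malcev
completion (theorem \ref{thm:two}). The counterexamples also show that the main
theorem fails if one omits the cover, or omits the completion, or allows a base
of genus one or of any given higher dimension.

In the main theorem, the obstruction in class two is a system of quadratic
equations. Hodge theory shows that every real combination of the quadratic
forms involved is indefinite. Covers of $Y$ with alternating Galois groups then
supply enough variables to solve the system over $\Z$, and to make the solution
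so nondegenerate that it lifts through the remaining stages as in Hensel's
lemma.

\section{Splittings and the lower central series}

\subsection{Notation.}
Let $h:H\to G$ be a surjection with kernel $K$. We have $G$-modules
$$A_c=\gamma_cK/\gamma_{c+1}K,\qquad V=A_1\otimes\Q,\qquad Z=A_2\otimes\Q,$$
and the commutator gives surjections $[\ ,\ ]:A_1\otimes A_{c-1}\to A_c$. Let
$e(h)\in H^2(G,A_1)$ be the class of the extension $H/\gamma_2K\to G$.

Suppose that $\dim V<\infty$. Let $U_c$ be the rational Malcev completion of
$K/\gamma_{c+1}K$, which I identify with a unipotent group over $\Q$. Pushing
out along $K\to U_c$ gives
$$1\to U_c\to E_c\to G\to 1,\qquad
E_c=(U_c\rtimes H)/\{(k^{-1},k)\mid k\in K\}.$$
Put $E_\infty=\varprojlim E_c$. If $P$ is an extension of $G$ by a uniquely
divisible nilpotent group of class $\le c$, then any lift $H\to P$ of $h$
factors uniquely through $E_c$. This follows from the universal property of
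$U_c$. An extension of $G$ splits \emph{virtually} if its pullback to some
subgroup of finite index splits.

\subsection{Earlier work.}
\begin{enumerate}
\item Arapura \cite[thm 5.1]{arapura} showed that $e(h)$ vanishes in $H^2(G,V)$
for a proper map with connected fibres and K\"ahler source. For a fibration,
this says that $E_1$ splits. His proof goes through a decomposition theorem for
orbifolds. I use instead a transfer argument, of a kind long familiar for fibre
bundles \cite{gottlieb}. For Lefschetz fibrations, Baykur and Hamada \cite{bh}
relate the order of an abelianized obstruction to the divisibility of the fibre
class in a similar way.

\item Nilpotent quotients have mostly been used to show that sections do not
exist. Hain \cite{hain2} treated the generic curve by means of graded Lie
algebras; see also \cite{lw}. Li, Litt, Salter and Srinivasan \cite{llss}
constructed surface bundles over surfaces where obstructions of class one or
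two rule out a section. The quadratic nature of the second obstruction goes
back to Zarkhin \cite{zarkhin}. Topological and abelianized sections of Kodaira
fibrations are studied by Xu \cite{xu}.

\item Relative Malcev completions of K\"ahler groups are quadratically
presented, by Hain \cite{hain1} for variations of Hodge structure and by
Pridham \cite{pridham1} in general. This is the Hodge theoretic input for
theorem \ref{thm:two}.

\item The fibre products over projective space in section 3 are modelled on the
constructions of nilpotent K\"ahler groups by Campana \cite{campana} and by
Carlson and Toledo \cite{ct}.
\end{enumerate}

\subsection{What is left open.}
Among bases of dimension $\ge2$ having a finite \'etale cover which maps onto a
curve of genus $\ge2$, I do not determine those over which $E_2$ always splits
virtually. Nor do I decide whether $h$ itself splits virtually when $f$ is a
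Kodaira fibration.

\section{Elementary properties of the obstructions}

Let $f:X\to Y$ be a proper surjective holomorphic map of connected complex
manifolds, and $F$ a smooth fibre, of dimension $d$. Let $N(f)\ge0$ generate
the group $\{\int_Fu\mid u\in H^{2d}(X,\Z)\}$. If $X$ is compact with K\"ahler
class $\omega$, then $N(f)>0$, because $\int_F\omega^d>0$.

\begin{thm}\label{thm:order}
Suppose that $h=\pi_1(f)$ is surjective. Then $N(f)\,e(h)=0$. If $Y$ is a
compact curve of positive genus and $N(f)>0$, then $e(h)$ has order exactly
$N(f)$.
\end{thm}

\begin{proof}
Choose $u$ with $\int_Fu=N(f)$. For a local system $M$ on $Y$ and
$x\in H^2(Y,M)$, the projection formula in locally finite homology gives
$$f_*\bigl((f^*x\cup u)\cap[X]\bigr)=N(f)\,x\cap[Y].$$
By Poincar\'e duality, $N(f)$ kills the kernel of $f^*$. Now $h^*e(h)=0$,
because $h$ lifts to $H/\gamma_2K$. The first claim follows since
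$H^2(G,M)\to H^2(Y,M)$ is injective.

If $Y$ is a compact curve of positive genus, we have the five term sequence
$$H_2(H,\Z)\to H_2(G,\Z)=\Z[Y]\to (A_1)_G,$$
where $[Y]$ maps to $\pm e(h)\cap[Y]$, the Poincar\'e dual of $\pm e(h)$. The
map $H_2(X,\Z)\to H_2(H,\Z)$ is onto, and the degree over $Y$ of a $2$-cycle in
$X$ is its intersection number with $F$. So the image of the first arrow is
$N(f)\Z[Y]$.
\end{proof}

For a noncompact K\"ahler $X$, the same argument with real coefficients and
$u=\omega^d$ recovers the rational vanishing proved in \cite{arapura}.

\begin{ex}
Every order $N$ occurs over every curve $Y$ of positive genus. Take a cyclic
cover $Y'\to Y$ of degree $N$ with a totally ramified point, let $\Z/N$ act
freely by translations on an elliptic curve $E$, and put
$X=(E\times Y')/(\Z/N)$. There is a fibre of multiplicity $N$ and a
multisection of degree $N$, so $N(f)=N$.
\end{ex}

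The next lemma is a variant of \cite[lemma 3.5]{arapura}. A fibre over a curve
is called multiple if the multiplicities of its components have a common
factor greater than $1$.

\begin{lemma}\label{lemma:fibre}
For a fibration, $H_1(F,\Q)\to V$ is surjective, so $\dim V<\infty$. If $Y$ is
a curve and there are no multiple fibres, then $\pi_1(F)\to K$ is surjective.
\end{lemma}

\begin{proof}
Let $Y^0$ be the set of regular values. Since $\pi_1(f^{-1}Y^0)$ maps onto $H$,
the image $K_0$ of $\pi_1(F)$ is normal in $H$, and $H/K_0$ is a quotient of
$\pi_1(Y^0)$. Hence $K/K_0$ is generated by conjugates of meridians around the
divisors $D\subseteq Y-Y^0$. Take a component of $f^*D$ dominating $D$, say of
multiplicity $m$. The boundary of a small general disk transverse to it is
trivial in $H$, and maps to a conjugate of the $m$th power of the meridian. So
the order of the meridian in $K/K_0$ divides every such $m$. Both statements
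follow.
\end{proof}

A splitting in class two has the following effect on cup products.

\begin{lemma}\label{lemma:cup}
Suppose that $E_2\to G$ splits. Then there are linear maps
$r:H^1(H,L)\to H^1(G,L)$, natural in the finite dimensional $\Q G$-module $L$
and satisfying $rh^*=id$, with the following property. Let
$\mu:L'\otimes L''\to L$ be $G$-linear, $a\in H^1(H,L')$, $b\in H^1(H,L'')$ and
$\beta\in H^2(G,L)$. Then
$$h^*\beta=\mu(a\cup b)\quad\Longrightarrow\quad\beta=\mu(ra\cup rb).$$
\end{lemma}

By taking direct sums, the same holds for sums of products.

\begin{proof}
Fix a section $s$. A cocycle on $H$ is a lift of $h$ to $L\rtimes G$. It
factors uniquely through $E_2$, and composition with $s$ defines $r$. Let
$\iota',\iota''$ be the tautological $1$-cocycles on $(L'\oplus L'')\rtimes G$,
and let $P$ be the extension of this group by $L$ with class
$\beta-\mu(\iota'\cup\iota'')$. The hypothesis says that the homomorphism
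$H\to(L'\oplus L'')\rtimes G$ given by $(a,b)$ lifts to $P$. The kernel of
$P\to G$ is uniquely divisible of class $\le2$, so the lift factors through
$E_2$. Composing with $s$, we see that the homomorphism given by $(ra,rb)$
lifts to $P$. This is the conclusion.
\end{proof}

Let $c\ge2$. A section $s$ of $H/\gamma_cK\to G$ has an obstruction
$o(s)\in H^2(G,A_c)$, which vanishes exactly when $s$ lifts to
$H/\gamma_{c+1}K$. Multiplying $s$ by a $1$-cocycle $x$ with values in
$A_{c-1}$ gives another section $xs$. In the same way, a section of $E_1$ has
an obstruction in $H^2(G,Z)$ to being lifted to $E_2$.

\begin{lemma}\label{lemma:obs}
\begin{enumerate}
\item[(a)] A section $s$ of $E_1$ makes the Lie algebra of $U_2$ into a
$G$-module, with connecting map $\delta_s:H^1(G,V)\to H^2(G,Z)$. For a cocycle
$v$ with values in $V$,
$$o(vs)=o(s)+\delta_s(v)+\tfrac12[v\cup v].$$
\item[(b)] Let $c\ge3$. A section $s$ of $H/\gamma_2K$ makes
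$\gamma_{c-1}K/\gamma_{c+1}K$ into a $G$-module, with connecting map
$\delta_s:H^1(G,A_{c-1})\to H^2(G,A_c)$. If $\sigma$ is a section of
$H/\gamma_cK$ lifting $s$, then $o(x\sigma)=o(\sigma)+\delta_s(x)$. For a
cocycle $v$ with values in $A_1$, we have
$\delta_{vs}(x)=\delta_s(x)+[v\cup x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote set theoretic lifts by tildes. In (a), the Campbell--Hausdorff formula
shows that the factor set of $\exp(\tilde v)\tilde s$ differs from that of
$\tilde s$ by
$$\tilde v(g)+g\tilde v(g')-\tilde v(gg')+\tfrac12[v(g),gv(g')].$$
In (b), the group $\gamma_{c-1}K/\gamma_{c+1}K$ is abelian and is centralized
by $\gamma_2K$. So the same calculation applies, without the last term.
Replacing $s$ by $vs$ adds $[v(g),gx(g')]$ to $g\tilde x(g')$, which gives the
last formula.
\end{proof}

\section{Failure in class two}

\begin{thm}\label{thm:fail}
Let $Y$ be a projective manifold such that $H^2(G,\Q)\subseteq H^2(Y,\Q)$
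contains a nonzero divisor class $\eta$. For each $k\ge2$, there is a fibration
$f:X\to Y$, with $X$ projective, having the following properties.
\begin{enumerate}
\item[(a)] If $Y'\to Y$ is a connected finite \'etale cover and $E_2$ splits
over $\pi_1(Y')$, then $Y'$ maps onto a curve of genus at least $k$.
\item[(b)] If $Y$ is a curve and $k$ is large, then $f$ has no multiple fibres
and $h$ does not split virtually.
\end{enumerate}
\end{thm}

The hypothesis holds if $b_1(Y)>0$, or if $Y$ is aspherical of positive
dimension. Taking $2k>b_1(Y)$, we get a fibration over $Y$ for which $E_2$ does
not split. Taking $k$ larger, we can rule out all covers up to any given
degree. If $Y$ is an abelian variety of any positive dimension, then $E_2$ does
not even split virtually.

\begin{proof}
After scaling, write $\eta=\eta_1-\eta_2$, where $\eta_i$ is the pullback of
the hyperplane class under an embedding $Y\to\PP^{n-1}$. Let $C\to\PP^1$ be a
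hyperelliptic curve of genus $k$, and $\theta\in H^2(C,\Z)$ the positive
generator. Identify $\PP^n$ with the space of binary forms of degree $n$.
Multiplication of forms gives maps
$$\alpha_i:Y\times C\to\PP^{n-1}\times\PP^1\to\PP^n,\qquad
\phi:C^n\to(\PP^1)^n\to\PP^n.$$
Here $\phi$ is finite and surjective, and $\alpha_i$ maps each $\{y\}\times C$
onto a line. For general $\tau_1,\tau_2\in PGL_{n+1}(\C)$, put
$$X=\{(y,c_1,c_2,u_1,u_2)\in Y\times C\times C\times C^n\times C^n\mid
\alpha_i(y,c_i)=\tau_i\phi(u_i),\ i=1,2\}.$$
This is smooth by Kleiman's transversality theorem \cite{kleiman}. Each fibre
of the projection $f:X\to Y$ is a product of two nonempty sets. Each factor is
the preimage of the diagonal under a map $C\times C^n\to\PP^n\times\PP^n$ whose
image has dimension greater than $n$, so it is connected by the Fulton--Hansen
theorem \cite{fh}. Thus $f$ is a fibration. Comparing pullbacks of the
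hyperplane class gives
\begin{equation}\label{eq:eta}
f^*\eta=\sum_{j=1}^{2n+2}\pm2\,p_j^*\theta,
\end{equation}
where the $p_j:X\to C$ are the projections.

For (a), apply lemma \ref{lemma:cup} to $X\times_YY'\to Y'$ with trivial
coefficients. Suppose that none of the maps $rp_j^*:H^1(C,\Q)\to H^1(Y',\Q)$ is
injective. Choose $a_j\ne0$ in the kernel, and $b_j$ with $a_j\cup b_j=\theta$.
Then \eqref{eq:eta} and the lemma show that $\eta$ vanishes on $Y'$, which is
absurd. So some $rp_j^*$ is injective. By the lemma with $\beta=0$, it carries
a Lagrangian subspace to a $k$ dimensional subspace of $H^1(Y',\Q)$ on which
the cup product vanishes. By Catanese's isotropic subspace theorem
\cite[thm 1.10]{cat1}, $Y'$ maps onto a curve of genus at least $k$.

For (b), the lines contained in a hypersurface of $\PP^n$ have codimension at
least $2$ among all lines. So for general $\tau_i$, no member of the one
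parameter family of lines $\alpha_i(\{y\}\times C)$ lies in the branch divisor
of $\tau_i\phi$. Every fibre of $f$ therefore contains a point where $f$ is a
submersion. Now let $g$ be the genus of $Y$, and suppose that $h$ splits over a
cover $Y'$ of degree $D$. Composing the section with the $\pi_1(p_j)$ gives
continuous maps $Y'\to C$, say of degrees $d_j$. Kneser's inequality gives
$|d_j|(k-1)\le D(g-1)$. Since \eqref{eq:eta} holds in $H^2(H,\Q)$,
$$D\le 2\sum|d_j|\le \frac{4(n+1)(g-1)}{k-1}\,D.$$
This is impossible for large $k$, because $n$ does not depend on $k$.
\end{proof}

\section{Reduction to class two}

In this section $h$ need not come from a holomorphic map, and $G$ need not be
K\"ahler.

\begin{thm}\label{thm:two}
Let $h:H\to G$ be a surjection from a K\"ahler group, with $\dim V<\infty$. If
$E_2\to G$ splits, then so does $E_\infty\to G$.
\end{thm}

Let $S$ be the Zariski closure of the image of $G$ acting on the
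semisimplification of $V$. This is a reductive group over $\Q$. The completion
$\cH$ of $H$ relative to $S$ is the universal extension of $S$ by a
prounipotent group to which $H\to S(\Q)$ lifts. Define $\cG$ likewise. A choice
of Levi subgroup in $\cH$ gives compatible decompositions
$\cH=\exp(\fh)\rtimes S$ and $\cG=\exp(\fg)\rtimes S$. I will use the following
facts \cite[\S4]{hain3}. Relative completion commutes with extension of
scalars. For a finite dimensional $S$-module $L$, the map
$$H^i(\cH,L)=(H^i(\fh)\otimes L)^S\to H^i(H,L)$$
is bijective for $i=1$ and injective for $i=2$, and similarly for $G$. Lastly,
a map of pronilpotent Lie algebras is an isomorphism if it is bijective on
$H^1$ and injective on $H^2$.

\begin{prop}[Pridham]\label{prop:quad}
The algebra $\fh$ is $S$-equivariantly isomorphic to the free pronilpotent Lie
algebra on $H_1(\fh)$, modulo the closed ideal generated by the annihilator of
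the kernel of the cup product $\wedge^2H^1(\fh)\to H^2(\fh)$.
\end{prop}

\begin{proof}
Over $\R$, this is the main result of \cite{pridham1}. Descent to $\Q$ is
standard (compare \cite{pridham2}), and can be seen as follows. The real
grading gives an equivariant coderivation of $\fh^\vee\otimes\R$ which is the
identity on $H^1$, where $\fh^\vee$ is the continuous dual. These conditions
are linear. So applying a $\Q$-linear retraction $\R\to\Q$ to the coefficients
produces such a coderivation of $\fh^\vee$. Its transpose acts by $n$ on the
$n$th lower central quotient of $\fh$. The eigenspaces therefore identify $\fh$
equivariantly with the completion of its associated graded algebra. The latter
is quadratic because it is so over $\R$, and quadratic relations are dual to
the cup product.
\end{proof}

By Hopf's formula, it follows that $H^2(\fh)$ is spanned by cup products. So
every class in $H^2(\cH,L)$ has the form $\mu(a\cup b)$, for classes $a,b$ of
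degree one with coefficients in finite dimensional $S$-modules.

\begin{lemma}\label{lemma:section}
If $E_2\to G$ splits, then $\cH\to\cG$ has a section $t$.
\end{lemma}

\begin{proof}
The natural maps $h^*r$ of lemma \ref{lemma:cup} are dual to an equivariant
idempotent $\epsilon$ of $H_1(\fh)$, whose image maps isomorphically to
$H_1(\fg)$. That lemma, with $\beta=0$, shows that $h^*r$ preserves the kernel
of the cup product. So by proposition \ref{prop:quad}, $\epsilon$ extends to an
idempotent endomorphism of $\fh$. Let $\fg'$ be its image. It is enough to show
that $\fg'\to\fg$ is an isomorphism. It is bijective on $H^1$.

Let $\beta\in H^2(\cG,L)$, and write $h^*\beta=\mu(a\cup b)$. Then
$\beta=\mu(ra\cup rb)$, and therefore $h^*\beta=\epsilon^*h^*\beta$. If $\beta$
vanishes on $\fg'$, we conclude that $h^*\beta=0$. Lemma \ref{lemma:cup} with
$a=b=0$ then gives $\beta=0$. Thus $\fg'\to\fg$ is injective on $H^2$.
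\end{proof}

This does not yet prove the theorem, because relative completion is not left
exact in general. We still have to show that $E_\infty$ is pulled back from
$\cG$.

\begin{proof}[Proof of theorem \ref{thm:two}]
Refine the tower $(E_c)$ to a tower $\cdots\to P_1\to P_0=G$ in which each
$L_n=\ker(P_{n+1}\to P_n)$ is a simple $\Q G$-module or zero. Put
$W_n=\ker(P_n\to G)$. Then $L_n$ is central in $W_{n+1}$. It is a subquotient
of a tensor power of $V$, and therefore an $S$-module. I construct a tower of
proalgebraic extensions $\cP_n$ of $\cG$ by $W_n$ whose pullback to $G$ is
$(P_n)$, starting from $\cP_0=\cG$.

Suppose that $\cP_n$ is given. The map $H\to P_n$ extends uniquely to
$\cH\to\cP_n$. Composing with $t$ gives a section of $\cP_n\to\cG$, and hence a
section $s_n$ of $P_n\to G$. Let $\tilde G\subseteq P_{n+1}$ be the preimage of
$s_n(G)$, and $\beta\in H^2(G,L_n)$ its class. Conjugation by $\tilde G$ gives
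an action of $G$ on $W_{n+1}$. This extends to $\cG$, since the composition
factors of the Lie algebra are $S$-modules. We have
$$P_{n+1}=(W_{n+1}\rtimes\tilde G)/L_n,$$
with $L_n$ embedded antidiagonally. In other words, as an extension of
$P_n=W_n\rtimes G$, the group $P_{n+1}$ is the Baer sum of $W_{n+1}\rtimes G$
and the pullback of $\tilde G$.

Since $H\to P_n$ lifts to $P_{n+1}$, the class $-h^*\beta$ is the pullback of
the class of $W_{n+1}\rtimes\cG\to\cP_n$. So it lies in $H^2(\cH,L_n)$, and we
can write $h^*\beta=\mu(a\cup b)$. By lemma \ref{lemma:cup},
$\beta=\mu(ra\cup rb)$, and this lies in $H^2(\cG,L_n)$. Hence $\tilde G$ is
the pullback of a proalgebraic extension $\tilde\cG$ of $\cG$ by $L_n$. Set
$\cP_{n+1}=(W_{n+1}\rtimes\tilde\cG)/L_n$.

The maps $\cH\to\cP_n$ are compatible by uniqueness. So the $s_n$ are
compatible, and they define a section of $E_\infty$.
\end{proof}

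\section{Quadratic equations over a curve}

Throughout this section, $f:X\to Y$ is a fibration over a curve of genus
$g\ge2$. Poincar\'e duality identifies $H^2(G,M)$ with the module of
coinvariants $M_G$. Corestriction from a subgroup $G'$ of finite index becomes
the natural map $M_{G'}\to M_G$.

\begin{prop}\label{prop:indef}
Let $\lambda:Z_G\to\R$ be a nonzero $\Q$-linear map, and $I$ a nonzero real
orthogonal representation of $G$. The quadratic form
$v\mapsto\lambda[v\cup v]$ on $H^1(G,V\otimes I)$, defined using the inner
product of $I$, takes both signs.
\end{prop}

\begin{proof}
We may assume that $d=\dim F>0$. Over the set $Y^0$ of regular values,
$R^1f_*\R$ is a variation of Hodge structure of weight one, polarized by
$\psi(x,y)=\int_Fx\wedge y\wedge\omega^{d-1}$. By \cite[1.11--1.13]{deligne},
it is semisimple, its complex isotypic components are subvariations, and the
Hodge components of a flat tensor are flat. The invariants $W$ of
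$\ker(\pi_1(Y^0)\to G)$ form a sum of isotypic components, and hence a real
subvariation. Having trivial local monodromy, $W$ extends to a polarized
variation on $Y$. Moreover $\deg W_1^{1,0}\ge0$ for each subvariation
$W_1\subseteq W$. For these two facts see \cite{griffiths}.

By lemma \ref{lemma:fibre}, $V_\R^*\subseteq W$. So $\lambda\circ[\ ,\ ]$ is a
nonzero flat tensor $b=\sum x_j\wedge y_j\in\wedge^2W$. As a form on $H_1(F)$,
it factors through $\gamma_2\pi_1(F)/\gamma_3\pi_1(F)$. This implies that
$\sum x_j\cup y_j=0$ in $H^2(F,\R)$ \cite{sullivan}, and so
$\sum\psi(x_j,y_j)=0$. Identify $W$ with $W^*$ using $\psi$. Then $W$ maps onto
$V_\R$, and $b$ becomes an alternating form $\psi(B\,\cdot,\cdot)$ on $W$, with
$B$ flat of trace zero. It is enough to show that $q(v)=\int_Yb(v\wedge v)$
takes both signs on $H^1(Y,W\otimes I)$.

Let $W_1\ne0$ be a real subvariation. Since $g\ge2$ and $\deg W_1^{1,0}\ge0$,
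Riemann--Roch gives a nonzero holomorphic section $\alpha$ of
$W_1^{1,0}\otimes I\otimes\Omega_Y^1$. The real form $v=\alpha+\bar\alpha$ is
closed, and $\alpha\wedge\alpha=0$. Therefore
$$q(v)=2\int_Yb^{1,1}(\alpha\wedge\bar\alpha),\qquad
\int_Y\psi(v\wedge v)=2\int_Y\psi(\alpha\wedge\bar\alpha).$$
By the Hodge--Riemann relations, the second integral is nonzero, and its sign
does not depend on $W_1$ or $\alpha$. In particular $v$ is not exact.

Suppose that $b^{1,1}\ne0$, and write $b^{1,1}=\psi(B_0\,\cdot,\cdot)$, where
$B_0$ is the $(0,0)$ part of $B$. This is a nonzero flat endomorphism of trace
zero, self adjoint for the Hodge metric. So it has eigenvalues of both signs.
Taking the corresponding eigenspaces for $W_1$ gives values of $q$ of both
signs.

Suppose that $b^{1,1}=0$. Then the Weil operator sends $b$ to $-b$, so the
radical of $b$ is a subvariation. Let $W_1$ be its orthogonal complement for
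$\psi$. By Poincar\'e duality, $q$ is nondegenerate on $H^1(Y,W_1\otimes I)$.
It has the nonzero isotropic vector $v$, so it is indefinite.
\end{proof}

The next lemma converts real information of this kind into rational solutions.

\begin{lemma}\label{lemma:arith}
Let $C_1,C_2,\ldots$ be nonempty subsets of $\Q^m$, such that every nonzero
linear form on $\R^m$ takes a positive value on each of them. Then every
$z\in\Q^m$ is a finite sum $\sum t_n^2z_n$ over distinct indices $n$, with
$z_n\in C_n$ and with $t_n\in\Q$ not all zero.
\end{lemma}

\begin{proof}
Each $C_n$ generates $\R^m$ as a convex cone. By the colourful Carath\'eodory
theorem \cite{barany}, a vector lying in the cone of each of $m$ subsets of
$\R^m$ is a nonnegative combination of $m$ vectors, one from each subset. Apply
this to successive blocks of indices, letting the vector run repeatedly through
a basis and its negative. We obtain $z_n\in C_n$ such that every tail of the
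sequence $(z_n)$ generates $\R^m$ as a cone. I prove the conclusion for such
sequences by induction on $m$, the case $m=0$ being trivial.

Let $\lambda$ be the last coordinate. Any finite set of indices in a tail can
be enlarged within that tail so that the form $\sum\lambda(z_n)t_n^2$ is
indefinite of rank at least $5$. By Meyer's theorem \cite[ch.~IV]{serre}, it is
then isotropic over $\Q$ modulo its radical. Consequently it represents every
rational number, and its nonzero rational zeros are dense in its real zeros.
The first fact gives a sum $z'=\sum t_n^2z_n$ with $\lambda(z')=\lambda(z)$.
The second shows that any vector of $\ker\lambda$ can be approximated by sums
$\sum t_n^2z_n\in\ker\lambda$, with $t_n\in\Q$ not all zero and with indices in
any given tail. Approximate a basis of $\ker\lambda$ and its negative over and
over, using fresh indices each time. This yields a sequence in $\ker\lambda$
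each of whose tails generates it as a cone. Now apply induction to $z-z'$.
\end{proof}

I now choose covers of $Y$ which are independent of the monodromy modulo every
prime. Fix $n_0\ge5$. Call a $G$-module $M$ \emph{admissible} if it is finitely
generated over $\Z$ and, for every prime $p$, no alternating group $\Alt_n$
with $n\ge n_0$ is a subquotient of the image of $G$ in $GL(M/pM)$. This
condition passes to quotients and tensor products. It also passes to submodules
$M'$, since it depends only on composition factors, and those of $M'/pM'$ occur
in $M/pM$.

A module with $k$ generators over $\Z$ is admissible once $n_0$ is large in
terms of $k$. To see this, suppose that $\Alt_n$ is a subquotient of
$GL_k(\FF_p)$, and choose $\ell\in\{3,5\}$ different from $p$. Then
$(\Z/\ell)^{\lfloor n/5\rfloor}$ is a quotient of an $\ell$-subgroup of
$GL_k(\FF_p)$. Such a subgroup is monomial over $\bar\FF_p$, so it is generated
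by $k+k!$ elements.

Let $A=A_1$ if $K$ is finitely generated. Otherwise let $A$ be the image of
$H_1(F,\Z)$ in $V$. In both cases $A\otimes\Q=V$. Let $R$ be the image of
$\Z G$ in $\mathrm{End}(A)$, with $\gamma\in G$ acting by
$x\mapsto x\gamma^{-1}$. Then $x\otimes a\mapsto xa$ identifies
$(R\otimes A)_G$ with $A$. Choose $n_0$ so that $A$ and $R$ are admissible.

Since $G$ maps onto a free group of rank two, we can choose a surjection
$G\to\Alt_n$ for each $n\ge n_0$. Let $G_n$ be its kernel. For a finite set $J$
of such indices, put $G_J=\bigcap_{n\in J}G_n$. The $\Alt_n$ are nonisomorphic
simple groups, so $G/G_J=\prod_{n\in J}\Alt_n$. Define
$$\Phi_n(M)=\ker\bigl(\cores:H^1(G_n,M)\to H^1(G,M)\bigr).$$
For $x\in\Phi_n(M)$ and $x'\in\Phi_n(M')$, put
$\langle x,x'\rangle=\cores(x\cup x')\in(M\otimes M')_G$. By Shapiro's lemma,
$\Phi_n(M)$ is the image of $H^1(G,M\otimes I_n)$, where $I_n$ is the
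augmentation ideal of $\Z\Alt_n$. The pairing is induced by the standard inner
product on $\Z\Alt_n$.

\begin{lemma}\label{lemma:covers}
Let $M$ be admissible.
\begin{enumerate}
\item[(a)] The map $\cores:H^2(G_J,M)\to H^2(G,M)$ is bijective.
\item[(b)] If $M\to M''$ is surjective, so is $\Phi_n(M)\to\Phi_n(M'')$.
\item[(c)] If $n\in J$ and $y\in\Phi_n(M)$, there is a class in $H^1(G_J,M)$
whose corestriction to $G_n$ is $y$, and whose corestriction to $G_m$ vanishes
for every other $m\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\ne\emptyset$, put $I_J=\bigotimes_{n\in J}I_n$. I claim that
$H^2(G,M\otimes I_J)=(M\otimes I_J)_G$ vanishes. This group is finitely
generated, so we may replace $M$ by $M/pM$. The kernel of the action on $M/pM$
maps onto $G/G_J$, for otherwise some $\Alt_n$ would be a quotient of the image
of $G$ in $GL(M/pM)$. The coinvariants under this kernel are therefore
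$M/pM\otimes\bigotimes I_n/I_n^2$. This is zero since $\Alt_n$ is perfect.

The kernel of $\Z[G/G_J]\to\Z$ is filtered by modules $I_{J'}$ with
$J'\neq\emptyset$, which gives (a). The claim for $\ker(M\to M'')$ gives (b).
For (c), consider the submodule $I_n\otimes\Z[G/G_{J-\{n\}}]$ of $\Z[G/G_J]$.
It maps to zero in $\Z\Alt_m$ for $m\ne n$. It maps onto $I_n$, with kernel
filtered by modules $I_{J'}$, so this map stays onto after applying
$H^1(G,M\otimes-)$.
\end{proof}

Since $\cores\circ\res$ is multiplication by the index, (a) has the following
consequence. If $M$ is any $G$-module finitely generated over $\Z$, then every
torsion class in $H^2(G,M)$ dies on a subgroup of finite index.

For $v\in\Phi_n(V)$ or $\Phi_n(A)$, define
$$Q_n(v)=\frac{1}{2[G:G_n]}\cores[v\cup v]\in Z_G.$$
By proposition \ref{prop:indef} with $I=I_n\otimes\R$, and by density of
rational vectors, every nonzero real linear form on $Z_G$ takes a positive
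value on $Q_n(\Phi_n(A))$.

\begin{lemma}\label{lemma:sum}
Let $s$ be a section of $E_1$, let $v_n\in\Phi_n(V)$ for $n\in J$, and let $v$
be the sum of their restrictions to $G_J$. Then
$$\cores o(vs)=[G:G_J]\Bigl(o(s)+\sum_{n\in J}Q_n(v_n)\Bigr).$$
\end{lemma}

\begin{proof}
Use lemma \ref{lemma:obs}(a). The linear term contributes
$\delta_s(\cores v)=0$. For $m\ne n$, we have $G_mG_n=G$. So by the double
coset formula, the corestriction of $v_m|_{G_J}$ to $G_n$ is a multiple of the
restriction of $\cores v_m=0$. The cross terms therefore vanish by the
projection formula. The diagonal terms give the stated sum.
\end{proof}

For the integral theorem, we need a solution which is nondegenerate at every
prime. Given $w\in\Phi_n(A)$, let
$$T(w)=\{\langle x,w\rangle\mid x\in\Phi_n(R)\}\subseteq(R\otimes A)_G=A.$$
This is a submodule, because left multiplication on $R$ commutes with the
action of $G$.

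\begin{prop}\label{prop:full}
There are a finite set $J$ and classes $w_n\in\Phi_n(A)$, $n\in J$, such that
$\sum Q_n(w_n)=0$ and $\sum T(w_n)=A$.
\end{prop}

\begin{proof}
Among finite families, possibly empty, with $\sum Q_n(w_n)=0$, choose one for
which $T=\sum T(w_n)$ is maximal. Suppose that $T\ne A$. Let $\bar A$ be a
simple quotient of $A/T$, of characteristic $p$. For $n\notin J$, let
$\Omega_n$ be the set of $w\in\Phi_n(A)$ such that $T(w)$ has nonzero image in
$\bar A$.

I claim that $\Omega_n$ is not empty. A nonzero $\xi\in\bar A^*$ gives a
$G$-linear map $R\to\bar A^*$, $x\mapsto\xi\circ x$, which is onto by
simplicity. By lemma \ref{lemma:covers}(b), it is enough to see that
$\Phi_n(\bar A^*)$ and $\Phi_n(\bar A)$ are not orthogonal under the perfect
pairing
$$H^1(G_n,\bar A^*)\times H^1(G_n,\bar A)\to\FF_p.$$
Each of them has codimension at most $2g\dim\bar A$. On the other hand, the
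Euler characteristic gives
$\dim H^1(G_n,\bar A)\ge60(2g-2)\dim\bar A>4g\dim\bar A$. This proves the
claim.

If $w\in\Omega_n$, $v\in\Phi_n(A)$ and $k\in\Z$, then $w+kpv\in\Omega_n$.
Moreover $Q_n(w+kpv)/(kp)^2$ tends to $Q_n(v)$ as $k\to\infty$. So the sets
$Q_n(\Omega_n)$ satisfy the hypothesis of lemma \ref{lemma:arith}. We obtain a
relation $\sum_{n\notin J}t_n^2Q_n(w_n)=0$ with $w_n\in\Omega_n$, and we can
scale the $t_n$ to be integers without a common factor. Some $t_n$ is prime to
$p$, and then $T(t_nw_n)\not\subseteq T$. Adjoining the classes $t_nw_n$ to our
family contradicts maximality.
\end{proof}

\section{Nilpotent splitting theorem}

Here is the main result.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a fibration of a compact K\"ahler manifold over a curve of
genus at least $2$. Let $K$ be the kernel of $H=\pi_1(X)\to G=\pi_1(Y)$.
\begin{enumerate}
\item[(a)] The extension $E_\infty$ of $G$ by the rational Malcev completion of
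$K$ splits virtually.
\item[(b)] The extension $\varprojlim_c H/\gamma_cK\to G$ splits virtually if
and only if $f$ has no multiple fibres.
\end{enumerate}
\end{thm}

The conclusion is not a group theoretic consequence of the splitting of $E_1$.

\begin{ex}
Let $A$ be an order in an indefinite quaternion division algebra over $\Q$, and
let $G$ be a torsion free subgroup of finite index in its units of norm one.
This is a surface group. Let $\psi$ be an integral polarization of the
associated family of abelian surfaces. For any $G'\subseteq G$ of finite index,
the Eichler--Shimura isomorphism identifies the form $\psi(v\cup v)$ on
$H^1(G',A\otimes\R)$ with a multiple of the Petersson norm on pairs of forms of
weight $3$. Choose the sign of $\psi$ so that it is positive. Let $H$ be the
central extension of $A\rtimes G$ by $\Z$ with class
$\psi(\iota\cup\iota)+\theta$, where $\iota$ is the tautological cocycle and
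$\theta$ is the positive generator of $H^2(G,\Z)$. Then $E_1$ splits. But a
section of $E_2$ over $G'$ would give a solution of
$\psi(v\cup v)+[G:G']=0$, and there is none.
\end{ex}

\begin{proof}[Proof of theorem \ref{thm:main}]
We are free to replace $G$ by a subgroup of finite index, and $f$ by its
pullback to the corresponding cover. This does not change $K$.

By theorem \ref{thm:order}, $E_1$ has a section. Let $s$ be any one. By lemma
\ref{lemma:arith}, we can solve $\sum_{n\in J}Q_n(v_n)=-o(s)$ with
$v_n\in\Phi_n(V)$. The module $Z$ is spanned by an admissible lattice, the
image of $A\otimes A$. So lemmas \ref{lemma:sum} and \ref{lemma:covers}(a) give
$o(vs)=0$, and $E_2$ splits over $G_J$. Since $h^{-1}(G_J)$ is a K\"ahler
group, theorem \ref{thm:two} proves (a).

If $f$ has a fibre of multiplicity $m>1$, then so does its pullback to any
finite \'etale cover. By theorem \ref{thm:order}, $m$ divides the order of
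$e(h)$ on every subgroup of finite index. So not even $H/\gamma_2K\to G$ splits
virtually. Suppose from now on that there are no multiple fibres. Then $K$ is
finitely generated by lemma \ref{lemma:fibre}, and $A=A_1$.

\emph{Step 1. After shrinking $G$, there is a section $s$ of $H/\gamma_2K$ with
$o(s)$ torsion.} The torsion class $e(h)$ dies on a subgroup of finite index,
so we may assume that there is a section $s_0$. By the proof of (a), after
shrinking $G$ there is a cocycle $v$ with values in $V$ such that $o(vs_0)=0$
in $H^2(G,Z)$. Its values have bounded denominators, so on a subgroup of finite
index they lie in the image of $A$. The obstruction to lifting $v$ to $A$ lies
in $H^2$ of the torsion submodule, and it dies on a further subgroup of finite
index. Take $s=vs_0$.

Now make the choices of section 5 afresh for the new group $G$. Each $A_c$ is a
quotient of $A^{\otimes c}$, so all of them are admissible. Take $J$ and $w_n$
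from proposition \ref{prop:full}. Let $w$ be a cocycle representing the sum of
the restrictions of the $w_n$ to $G_J$, and put $s'=ws$.

\emph{Step 2. After enlarging $J$, we have $o(s')=0$.} By lemma
\ref{lemma:sum}, the class $\cores o(s')\in H^2(G,A_2)$ is torsion. Adding to
$J$ a new index $n$, with $w_n=0$, multiplies it by $n!/2$. For large $n$ it
becomes zero, and then $o(s')=0$ by lemma \ref{lemma:covers}(a).

\emph{Step 3. The map $\delta_{s'}:H^1(G_J,A_{c-1})\to H^2(G_J,A_c)$ is
surjective for every $c\ge3$.} Put $M=A_{c-1}$. By lemma \ref{lemma:covers}(a),
corestriction identifies the target with $(A_c)_G$. Since $\sum T(w_n)=A$, this
group is generated by the classes of the commutators $[a,m]$, where $m\in M$
and $a=\langle x,w_n\rangle$ for some $n\in J$ and $x\in\Phi_n(R)$. Fix such a
commutator.

Regard $M$ as a right module by $m\gamma=\gamma^{-1}m$, and let
$M_R=M\otimes_{\Z G}R$. This is a quotient of $M$ with
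$(M_R\otimes A)_G=(M\otimes A)_G$. Push $x$ forward along the $G$-linear map
$R\to M_R$ which sends $1$ to $m\otimes1$. By lemma \ref{lemma:covers}(b), the
result lifts to some $y\in\Phi_n(M)$, and
$\langle y,w_n\rangle=m\otimes a$. Choose $y'\in H^1(G_J,M)$ for $y$ as in
lemma \ref{lemma:covers}(c). Its corestriction to $G$ is zero. Since $s$ is
defined on all of $G$, lemma \ref{lemma:obs}(b) and the projection formula give
$$\cores\delta_{s'}(y')=\delta_s(\cores y')+\cores[w\cup y']
=\cores[w_n\cup y]=\pm[a,m].$$

\emph{Step 4. Passage to the limit.} By step 2, $s'$ lifts to a section $s_3$
of $H/\gamma_3K$ over $G_J$. Suppose that $c\ge3$ and that $s_c$ is a section
of $H/\gamma_cK$ over $G_J$ lifting $s'$. By step 3, there is a cocycle $x$
with values in $A_{c-1}$ such that $\delta_{s'}(x)=-o(s_c)$. By lemma
\ref{lemma:obs}(b), $xs_c$ lifts to a section $s_{c+1}$ of $H/\gamma_{c+1}K$.
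It agrees with $s_c$ modulo $\gamma_{c-1}K$, and in particular it lifts $s'$.
So the $s_c$ converge to a section of $\varprojlim H/\gamma_cK$ over $G_J$.
\end{proof}

The theorem gives a restriction on K\"ahler groups which sharpens
\cite[cor 5.5]{arapura}. Let $\Gamma_g$ be the surface group of genus $g\ge2$.

\begin{cor}
Let $h:H\to\Gamma_g$ be a surjection from a K\"ahler group, with kernel $K$. If
$h$ does not factor through a surjection onto a surface group of larger genus,
then $E_\infty\to\Gamma_g$ splits virtually. If $K$ is finitely generated, then
so does $\varprojlim H/\gamma_cK\to\Gamma_g$.
\end{cor}

\begin{proof}
In the first case, $h$ is induced by a fibration by the Beauville--Siu theorem,
as in the proof of \cite[cor 5.5]{arapura}. In the second, it is induced by a
fibration without multiple fibres, by a theorem of Catanese \cite{cat2}.
\end{proof}

In particular, for a Kodaira fibration there is one finite \'etale cover of the
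base over which no nilpotent quotient of the fundamental group of the fibre
obstructs a section.

\end{document}
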